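\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Short proofs of four counterexamples in rotundity]{Short proofs of four counterexamples in rotundity of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B10}
\keywords{Locally uniformly rotund norms, weakly uniformly rotund norms, uniform rotundity in every direction, Auerbach systems, smooth norms}

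\begin{document}

\begin{abstract}
H\'ajek and Quilis proved that each of the implications LUR $\Rightarrow$ URED, URED $\Rightarrow$ WUR and WUR $\Rightarrow$ UR fails for a dense set of norms, in every infinite dimensional Banach space where its hypothesis can be met. We derive these three theorems in full from one explicit formula, built on an Auerbach system. Neither the Josefson--Nissenzweig theorem nor the Bishop--Phelps--Bollob\'as theorem is needed.

The same authors constructed a $C^\infty$-smooth norm on $c_0$ whose dual norm is not strictly convex. We obtain such a norm by adding a single Hilbertian term to the classical smooth norm of $c_0$.
\end{abstract}
\maketitle

\section{Introduction}

This note gives short proofs of the four main theorems of P. H\'ajek and A. Quilis in \cite{HQ23}, which settled questions from the monograph \cite{GMZ22}. Three of them compare the following forms of rotundity.

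\begin{definition}\label{def}
Let $(X,\|\cdot\|)$ be a Banach space, and consider all pairs of sequences $(u_k)$, $(v_k)$ in its unit ball with $\|u_k+v_k\|\to2$. The norm is called
\begin{itemize}
\item[-] \emph{uniformly rotund (UR)} if $\|u_k-v_k\|\to0$ for all such pairs;
\item[-] \emph{weakly uniformly rotund (WUR)} if $u_k-v_k\to0$ weakly for all such pairs;
\item[-] \emph{uniformly rotund in every direction (URED)} if $\|u_k-v_k\|\to0$ for those pairs whose differences $u_k-v_k$ are multiples of one vector;
\item[-] \emph{locally uniformly rotund (LUR)} if $\|u_k-v_k\|\to0$ for those pairs in which $(u_k)$ is constant.
\end{itemize}
\end{definition}

Clearly UR $\Rightarrow$ WUR $\Rightarrow$ URED and UR $\Rightarrow$ LUR. We keep the lettering of \cite{HQ23} for the theorems.

\begin{thmx}\label{A}
If an infinite dimensional Banach space admits a LUR norm, then its norms which are LUR and not URED are dense.
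\end{thmx}

\begin{thmx}\label{B}
If an infinite dimensional Banach space admits a URED norm, then its norms which are URED and not WUR are dense. If it also admits a LUR norm, then its norms which are LUR, URED and not WUR are dense.
\end{thmx}

\begin{thmx}\label{C}
In an infinite dimensional superreflexive Banach space, the norms which are LUR, WUR and not UR are dense.
\end{thmx}

Our geometric plan is that of \cite{HQ23}, which in turn draws on \cite{Qui22}: countably many caps are cut from the ball, and the cuts become flatter and flatter in prescribed directions. The three kinds of directions, and the projections along them, also come from \cite{HQ23}. In that paper the cuts are located by an almost biorthogonal system, obtained from the Josefson--Nissenzweig and Bishop--Phelps--Bollob\'as theorems, and the norm is assembled in three stages from Minkowski functionals of projected and truncated balls.

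Here the norm is given outright by formula \eqref{norm}, using an arbitrary Auerbach system, and exact biorthogonality lets us compute it on the relevant segments. The functionals of such a system need not be weak$^*$ null. Two observations make this harmless. First, the upper limit of their absolute values is a seminorm, and putting it into the formula keeps each point away from all but finitely many cuts. Second, in Theorem \ref{B} we may assume that the initial norm is WUR, since otherwise there is nothing to prove.

Cutting a ball by biorthogonal functionals is also the first step of S. Draga's construction in \cite{Dra14}. Related separations of rotundity properties appear in \cite{DPS24} and \cite{DK26}. The norms in these three papers are designed to fail LUR, so they do not yield the statements above.

The fourth theorem concerns smoothness.

\begin{thmx}\label{D}
The norm $\|\cdot\|_\infty$ of $c_0$ can be approximated, uniformly on bounded sets, by $C^\infty$-smooth norms whose dual norms are not strictly convex.
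\end{thmx}

V. Klee \cite{Kle59} found G\^ateaux smooth norms with non strictly convex dual in all separable non-reflexive spaces, and Fr\'echet smooth ones were given in \cite{GMZ12} when the dual space is separable. The proof of Theorem \ref{D} in \cite{HQ23} builds a sequence of polyhedra and smooths them by a second induction. We add instead to a smooth norm a Hilbertian norm whose extension to the bidual vanishes at a suitable point. This creates a corner in the bidual and none in the space. Weighted Hilbertian terms are a standard tool, used for other purposes in \cite{Dra14,DPS24,DK26}, and the idea of hiding a corner by non-reflexivity goes back to Klee.

Section 2 fixes notation and recalls the classical facts we use. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section 3, and Theorem \ref{D} in Section 4.

\section{Notation and preliminary results}

Spaces are real, and norms are equivalent to the given one unless we say otherwise. A class of norms is \emph{dense} if every norm is a limit of its members, uniformly on bounded sets. For a seminorm $p$ put, as usual,
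\begin{equation}\label{Q}
Q_p(u,v)=2p(u)^2+2p(v)^2-p(u+v)^2\ \geq\ (p(u)-p(v))^2\ \geq\ 0.
\end{equation}
If $p^2=\sum_i a_ip_i^2$ is a finite sum, with seminorms $p_i$ and $a_i>0$, then $Q_p=\sum_ia_iQ_{p_i}$, and hence
\begin{equation}\label{sum}
Q_p\geq a_iQ_{p_i}\qquad\text{for each }i.
\end{equation}
We call a pair of sequences $(u_k),(v_k)$ \emph{flat for $p$} if both are bounded and $Q_p(u_k,v_k)\to0$. The next two lemmas are standard (see \cite[Chapter II]{DGZ93}). The first will be used without further mention.

\begin{lemma}
The four properties in Definition \ref{def} do not change if the pairs considered there are replaced by the pairs which are flat for $\|\cdot\|$.
\end{lemma}
\begin{proof}
The pairs in the definition are flat. Conversely, take a flat pair. Its subsequences are flat too, so it suffices to obtain the required convergence along a subsequence. Thus let $r_k=\max\{\|u_k\|,\|v_k\|\}$ converge to some $r$. The case $r=0$ is trivial. If $r>0$, then \eqref{Q} gives $\|u_k\|\to r$, $\|v_k\|\to r$ and $\|u_k+v_k\|\to2r$. Now apply the definition to $u_k/r_k$ and $v_k/r_k$, or, for LUR, to $u_k/\|u_k\|$ and $v_k/\|v_k\|$.
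\end{proof}

\begin{lemma}\label{dense}
Suppose that each of the norms $\|\cdot\|_1$, $\|\cdot\|_2$ on $X$ has one of the four properties, possibly the same one. Then the norms having both properties are dense.
\end{lemma}
\begin{proof}
For any norm $\|\cdot\|$ and any $\eta>0$, the norm $(\|\cdot\|^2+\eta\|\cdot\|_1^2+\eta\|\cdot\|_2^2)^{1/2}$ has both properties, by \eqref{sum}.
\end{proof}

We also use Enflo's theorem that superreflexive spaces admit UR norms \cite{Enf72}, and the infinite version of Auerbach's lemma, due to M. M. Day \cite{Day62}: \emph{every infinite dimensional Banach space $X$ contains an Auerbach system}, that is, sequences $(e_n)_{n\geq0}$ in $X$ and $(e_n^*)_{n\geq0}$ in $X^*$ with
\[
\|e_n\|=\|e_n^*\|=1,\qquad e_m^*(e_n)=\delta_{mn}.
\]

\section{Rotundity}

We first define the norm and study its flat pairs. Each theorem then follows from a choice of parameters.

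\subsection{The norm $\tn{\cdot}$}

Fix an Auerbach system in $(X,\|\cdot\|)$ and $0<\eps<1/3$. Let $h_n\in X$ and linear operators $T_n\colon X\to X$ satisfy
\begin{equation}\label{data}
\|h_n\|\leq2,\qquad e_{2m}^*(h_n)=0,\qquad \|T_n\|\leq1,\qquad T_nh_n=0\qquad(m,n\geq1).
\end{equation}
The function $L(x)=\limsup_n|e_{2n}^*(x)|$ is a seminorm, and $L\leq\|\cdot\|$. Define
\begin{equation}\label{norm}
\tn{x}=\sup_{n\geq0}q_n(x),\qquad\text{where}\qquad
\begin{aligned}
q_0(x)^2&=(1-\eps)\|x\|^2+3\eps L(x)^2,\\
q_n(x)^2&=e_{2n}^*(x)^2+\eps\|T_nx\|^2+\frac{\eps}{n}\|x\|^2\quad(n\geq1).
\end{aligned}
\end{equation}
This is a norm, and
\[
(1-\eps)\|x\|^2\leq\tn{x}^2\leq(1+2\eps)\|x\|^2,
\]
so it approximates $\|\cdot\|$ as $\eps\to0$.

\begin{lemma}\label{flat}
The pair $(e_{2n})$, $(e_{2n}+\frac{\eps}{4}h_n)$ is flat for $\tn{\cdot}$.
\end{lemma}
\begin{proof}
Let $n\geq1$ and $w=e_{2n}+th_n$, where $0\leq t\leq\eps/4$. Then $L(w)=0$ and $e_{2n}^*(w)=1$, so
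\[
q_0(w)^2\leq(1-\eps)(1+\eps/2)^2\leq1\leq q_n(w)^2.
\]
For $m\geq1$ with $m\neq n$ we have $e_{2m}^*(w)=0$, so $q_m(w)^2\leq2\eps\|w\|^2\leq q_0(w)^2$. Therefore
\[
\tn{w}^2=q_n(w)^2=1+\eps\|T_ne_{2n}\|^2+\frac{\eps}{n}\|w\|^2,
\]
and only the last term depends on $t$. Applying this to $u=e_{2n}$, to $v=e_{2n}+\frac\eps4h_n$ and to their midpoint, we get $Q_{\tn{\cdot}}(u,v)=\frac{\eps}{n}Q_{\|\cdot\|}(u,v)$, which tends to $0$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{alt}
Let $(u_k),(v_k)$ be flat for $\tn{\cdot}$. After passing to a subsequence, one of the following holds:
\begin{itemize}
\item[(a)] the pair $(u_k),(v_k)$ is flat for $\|\cdot\|$;
\item[(b)] the pair $(T_{n_k}u_k),(T_{n_k}v_k)$ is flat for $\|\cdot\|$, for some indices $n_k\to\infty$.
\end{itemize}
Moreover, if $\|\cdot\|$ is LUR, then so is $\tn{\cdot}$.
\end{lemma}
\begin{proof}
Since $(1-3\eps)L(x)^2\leq(1-3\eps)\|x\|^2$, every $x\in X$ satisfies
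\begin{equation}\label{gap}
\limsup_n q_n(x)^2\leq L(x)^2+\eps\|x\|^2\leq q_0(x)^2-\eps\|x\|^2.
\end{equation}
In particular, the supremum in \eqref{norm} is always attained. Choose $n_k\geq0$ with $q_{n_k}(u_k+v_k)=\tn{u_k+v_k}$. Then
\begin{equation}\label{key}
Q_{\tn{\cdot}}(u_k,v_k)\geq Q_{q_{n_k}}(u_k,v_k)+2\left(\tn{u_k}^2-q_{n_k}(u_k)^2\right).
\end{equation}
Both summands on the right are non-negative, so both tend to $0$. Pass to a subsequence along which $(n_k)$ is either constant, or positive and tending to infinity. Each $q_n^2$ contains a positive multiple of $\|\cdot\|^2$, so in the first case \eqref{sum} gives (a). In the second case \eqref{sum}, applied to the term $\eps\|T_{n_k}\cdot\|^2$, gives (b).

Suppose now that $u_k=u\neq0$ for all $k$. Then $q_{n_k}(u)\to\tn{u}$ by \eqref{key}, so \eqref{gap} excludes the second case. Thus every subsequence of the pair has a further subsequence satisfying (a). If $\|\cdot\|$ is LUR, it follows that $v_k\to u$.
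\end{proof}

\subsection{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{dense} it suffices to approximate a LUR norm $\|\cdot\|$. Take $h_n=e_0$ and $T_n=0$. Then $\tn{\cdot}$ is LUR by Lemma \ref{alt}, and it is not URED by Lemma \ref{flat}.
\end{proof}

For the other two theorems we shall choose a vector $z$ with $\|z\|\leq1$ and $e_j^*(z)=0$ for all $j\geq1$, and put
\begin{equation}\label{choice}
h_n=e_{2n+1}-z,\qquad T_nx=\tfrac13\left(x-e_{2n+1}^*(x)h_n\right).
\end{equation}
Then $e_{2n+1}^*(h_n)=1$, and \eqref{data} holds.

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{dense} it suffices to approximate a URED norm $\|\cdot\|$, which we take to be LUR as well if the space admits a LUR norm. If $\|\cdot\|$ is not WUR, it already has the required properties. So assume that it is WUR, and use \eqref{choice} with $z=e_0$. Since $e_0^*(h_n)=-1$, Lemma \ref{flat} shows that $\tn{\cdot}$ is not WUR. By Lemma \ref{alt}, it is LUR whenever $\|\cdot\|$ is.

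Suppose that $\tn{\cdot}$ is not URED. Then it has a flat pair with $u_k-v_k=\lambda_kh$, where $h\neq0$ and $\inf_k|\lambda_k|>0$. As $\|\cdot\|$ is WUR, alternative (a) of Lemma \ref{alt} is impossible, and (b) yields $T_{n_k}h\to0$ weakly. In other words,
\[
e_{2n_k+1}^*(h)\,h_{n_k}\longrightarrow h\qquad\text{weakly}.
\]
Hence $h$ lies in the closed linear span of $(e_j)_{j\geq0}$. On this subspace the bounded sequence $(e_j^*)$ tends to $0$ pointwise. So the left-hand side tends to $0$, and $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Enflo's theorem and Lemma \ref{dense} it suffices to approximate a UR norm $\|\cdot\|$. The space is reflexive, so after passing to a subsequence of the Auerbach system we may assume that $(e_n)$ has a weak limit $z$. Then $\|z\|\leq1$ and $e_j^*(z)=0$ for all $j$. Use \eqref{choice} with this $z$, so that $h_n\to0$ weakly. Since $\|h_n\|\geq e_{2n+1}^*(h_n)=1$, the norm $\tn{\cdot}$ is not UR by Lemma \ref{flat}. It is LUR by Lemma \ref{alt}.

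To see that it is WUR, let $(u_k),(v_k)$ be flat for $\tn{\cdot}$ and put $w_k=u_k-v_k$. It is enough to find a weakly null subsequence of $(w_k)$, so we may apply Lemma \ref{alt}. In case (a) we have $\|w_k\|\to0$. In case (b) we have $\|T_{n_k}w_k\|\to0$, and therefore
\[
w_k=3T_{n_k}w_k+e_{2n_k+1}^*(w_k)\,h_{n_k}\longrightarrow0\qquad\text{weakly}.\qedhere
\]
\end{proof}

If a space admits a WUR norm but is not superreflexive, then none of its norms is UR. So its WUR norms which are not UR are dense as well, by Lemma \ref{dense} alone.

\section{A $C^\infty$-smooth norm on $c_0$ whose dual is not strictly convex}

We begin by recalling Kuiper's smooth norm on $c_0$ (see \cite{BF66}). Let $0<\eps<1/2$, and let $\phi\colon\mathbb R\to[0,\infty)$ be even, convex and $C^\infty$-smooth, with $\phi=0$ on $[0,1-\eps]$ and $\phi(1)=1$. The sum $\Phi(x)=\sum_{n\geq1}\phi(x_n)$ is locally finite on $c_0$, so $\Phi$ is convex and $C^\infty$-smooth. The set $\{\Phi\leq1\}$ is the unit ball of a norm $N$ with
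\[
\|x\|_\infty\leq N(x)\leq(1-\eps)^{-1}\|x\|_\infty.
\]
If $\Phi(y)=1$, then $\Phi'(y)y\geq\Phi(y)-\Phi(0)=1$ by convexity. Hence the implicit function theorem applies to the equation $\Phi(x/N(x))=1$, and $N$ is $C^\infty$-smooth away from $0$.

\begin{proof}[Proof of Theorem \ref{D}]
Put
\[
\tn{x}=N(x)+\eps\,p(x),\qquad\text{where}\qquad p(x)^2=\sum_{n\geq2}2^{-n}(x_1-2x_n)^2.
\]
Since $p$ is a seminorm with $p\leq3\|\cdot\|_\infty$, these norms approximate $\|\cdot\|_\infty$ as $\eps\to0$. If $p(x)=0$, then $x_n=x_1/2$ for all $n\geq2$, which in $c_0$ forces $x=0$. Thus $p^2$ is a continuous quadratic form which is positive away from $0$. It follows that $p$, and with it $\tn{\cdot}$, is $C^\infty$-smooth away from $0$.

The two distinct functionals
\[
x\longmapsto x_1\pm\frac{\eps}{2}(x_1-2x_2)
\]
lie in the dual unit ball, because $|x_1|\leq N(x)$ and $\frac12|x_1-2x_2|\leq p(x)$. Let $z_k=(1,\frac12,\dots,\frac12,0,0,\dots)$ have $k$ non-zero coordinates. Then $N(z_k)=1$ and $p(z_k)^2=2^{-k}$, so $\tn{z_k}\to1$. The midpoint of the two functionals takes the value $1$ at every $z_k$, and so it has dual norm $1$. Hence the dual norm is not strictly convex.
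\end{proof}

The norm built in \cite{HQ23} also depends locally on finitely many coordinates, which is not part of Theorem \ref{D}. Ours is strictly convex, and so does not have that feature.

\begin{remark}
The argument applies to any norm $N$ on any separable non-reflexive space $X$. By James' theorem \cite{Jam57}, some $f\in X^*$ with $N^*(f)=1$ does not attain its norm. Take $z\in X^{**}$ with $N^{**}(z)=z(f)=1$. Then $z\notin X$, so $\ker z$ separates the points of $X$. By separability, so does a sequence $(g_n)_{n\geq1}$ of norm one functionals in $\ker z$. Put $p(x)^2=\sum_n4^{-n}g_n(x)^2$. As above, $p$ is $C^\infty$-smooth away from $0$.

Goldstine's theorem gives $z_k\in X$ with $N(z_k)\leq1$, $f(z_k)\to1$, and $g_n(z_k)\to0$ for each $n$, whence $p(z_k)\to0$. So for the norm $N+\eps p$, the functionals $f\pm\frac\eps2g_1$ lie in the dual ball and their midpoint has dual norm $1$. Consequently, for $1\leq r\leq\infty$, every $C^r$-smooth norm on $X$ is a limit of $C^r$-smooth norms whose duals are not strictly convex.
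\end{remark}

\begin{thebibliography}{GMZ22}

\bibitem[BF66]{BF66} R. Bonic and J. Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. 15 (1966), 877--898.

\bibitem[Day62]{Day62} M. M. Day, \emph{On the basis problem in normed spaces}, Proc. Amer. Math. Soc. 13 (1962), 655--658.

\bibitem[DGZ93]{DGZ93} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and renormings in Banach spaces}, Pitman Monographs 64, Longman, 1993.

\bibitem[DK26]{DK26} S. Draga and T. Kania, \emph{Weakly LUR norms and the Schur property}, arXiv:2609.07935.

\bibitem[DPS24]{DPS24} C. A. De Bernardi, A. Preti and J. Somaglia, \emph{A note on smooth rotund norms which are not midpoint locally uniformly rotund}, arXiv:2402.13869.

\bibitem[Dra14]{Dra14} S. Draga, \emph{On weakly locally uniformly rotund norms which are not locally uniformly rotund}, arXiv:1402.1097.

\bibitem[Enf72]{Enf72} P. Enflo, \emph{Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. 13 (1972), 281--288.

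\bibitem[GMZ12]{GMZ12} A. J. Guirao, V. Montesinos and V. Zizler, \emph{On a classical renorming construction of V. Klee}, J. Math. Anal. Appl. 385 (2012), 458--465.

\bibitem[GMZ22]{GMZ22} A. J. Guirao, V. Montesinos and V. Zizler, \emph{Renormings in Banach spaces. A toolbox}, Birkh\"auser, 2022.

\bibitem[HQ23]{HQ23} P. H\'ajek and A. Quilis, \emph{Counterexamples in rotundity of norms in Banach spaces}, arXiv:2302.11041.

\bibitem[Jam57]{Jam57} R. C. James, \emph{Reflexivity and the supremum of linear functionals}, Ann. of Math. 66 (1957), 159--169.

\bibitem[Kle59]{Kle59} V. Klee, \emph{Some new results on smoothness and rotundity in normed linear spaces}, Math. Ann. 139 (1959), 51--63.

\bibitem[Qui22]{Qui22} A. Quilis, \emph{Renormings preserving local geometry at countably many points in spheres of Banach spaces and applications}, arXiv:2211.12332.

\end{thebibliography}
\end{document}
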